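\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Removing nuclear effects in Argon using a regression trained on three near detector fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long-baseline experiments infer oscillation probabilities from the products of neutrino-nucleus collisions. Machine learning algorithms (MLA) used for this task inherit the nuclear model of the generator that trained them. Pooling two generators has been reported to bring the Argon to Hydrogen (Ar/H) ratio of the muon neutrino survival probability close to unity. We prove that, apart from statistical fluctuations, this ratio can be made exactly unity for every nuclear response and without any generator. From three linearly independent near detector fluxes, however broad, we construct bounded event weights that give an unbiased estimate of the cross section at a chosen true neutrino energy, differential in muon kinematics and calorimetric observables. We also prove that two fluxes are not enough for any algorithm. The exact statements assume one-boson exchange, known fluxes of bounded range, resolved muon kinematics and an isotropic hadronic response common to both detectors. For finite exposure and resolution we give the best linear limits that hold for all nuclear responses. The work is analytic and makes no numerical sensitivity projection.
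\end{abstract}
\maketitle

\section{Introduction}
The probability that a neutrino keeps its flavor depends on its energy, and the oscillation parameters are read from that dependence. Accelerator beams are broad, so the energy of each neutrino has to be inferred from what it produces. In a heavy target such as Argon, Fermi motion, multinucleon processes, final state interactions (FSI) and undetected neutrons all distort this inference \cite{nustec}. The distortion is normally corrected with an event generator, and the generators disagree.

MLAs sharpen the reconstruction but retain this dependence. Nagu \textit{et al.} \cite{nagu} trained a linear regression on GENIE and GiBUU events and gauged nuclear effects by the Ar/H ratio of the reconstructed survival probability. The ratio departed from unity for each generator and came close to it when the samples were pooled. This was an observation on simulated events, with no guarantee for the real nucleus. Kopp \textit{et al.} \cite{kopp} later improved the energy resolution by up to a factor of two with a neural network, but found a bias of order $10\%$ when training and test generators differed. Verma \cite{verma} has emphasized that lepton kinematics cannot fix the energy of an individual event.

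Two approaches developed for experiments such as the Deep Underground Neutrino Experiment (DUNE) learn from the Near Detector (ND) instead, and they are the closest to our work. The PRISM method \cite{nuprism,cdr,hasnip} adds ND spectra from many off-axis positions, with coefficients chosen so that the summed flux imitates the flux at the Far Detector (FD) or a narrow virtual beam \cite{virtual}. It is model independent to the extent that the imitation is exact. Hackett \textit{et al.} \cite{hack1,hack2} fit neural network structure functions to ND lepton distributions and recover the oscillation parameters in closure tests with a toy cross section. They attribute this success to the kinematic overlap of ND and FD events. Ref.~\cite{hack1} lists the mathematical study of the inverse problem, rigorous uncertainties and the use of hadronic information as open tasks.

Here we determine how many ND fluxes are needed to remove the nuclear model altogether. Three suffice. They give the cross section at a sharp true energy, and hence the FD spectrum for any oscillation probability, with zero bias (Theorem~1). The Ar/H ratio is then unity (Corollary~1). The PRISM combination cannot do this with any finite number of fluxes. With only two fluxes no method can do it, so kinematic overlap alone is not sufficient (Theorem~2). Finally, we apply a known duality from the theory of strict bounds to obtain the best linear limits at finite exposure (Theorem~3).

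Section II describes the class of interactions that replaces the event generators. Section III gives the experimental setting and the analysis strategy. The results are proved and discussed in Section IV, and Section V concludes.

\section{Neutrino events without a generator}
We consider $\nu_\mu$ charged-current scattering through one $W$ boson on an unpolarized target of mass $M$ at rest. Radiative and Coulomb corrections are neglected. The neutrino has momentum $k$ and energy $E$. The muon has momentum $k'$, energy $E_\mu$, mass $m$ and angle $\theta$. Energies are in GeV, and
\[
q=k-k',\qquad Q^2=-q^2,\qquad \ell=E_\mu-|\mathbf k'|\cos\theta,\qquad s=Q^2+m^2=2E\ell .
\]
The target is stable, so the energy transfer obeys $q_0\ge0$.

The detector records the muon and a list $h$ of hadronic features. We require that the distribution of $h$, for a given hadronic final state, be unchanged when that state is rotated, and that it be the same at the ND and FD. It need not be known. Thus $h$ may contain calorimetric energy, multiplicities and momentum magnitudes, with arbitrary thresholds, smearing and missing neutrons. It may not contain hadron directions relative to the beam or the muon.

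Summing over final states at fixed $h$ leaves a hadronic tensor that depends only on $q$ and the target momentum $p$. It has the standard form \cite{ls}
\begin{equation}
W^{\mu\nu}=-g^{\mu\nu}W_1+\frac{p^\mu p^\nu}{M^2}W_2-\frac{i\epsilon^{\mu\nu\alpha\beta}p_\alpha q_\beta}{2M^2}W_3+\frac{q^\mu q^\nu}{M^2}W_4+\frac{p^\mu q^\nu+q^\mu p^\nu}{2M^2}W_5+\frac{i(p^\mu q^\nu-q^\mu p^\nu)}{2M^2}W_6 .
\label{tensor}
\end{equation}
We call any positive semidefinite tensor of this form a \emph{response}. Its entries are locally finite measures in $(q_0,Q^2,h)$, so sharp peaks are allowed. All reaction channels and all FSI are included.

We contract Eq.~(\ref{tensor}) with the lepton tensor, using $k\cdot k'=-k\cdot q=s/2$ and $k'\cdot q=s/2-m^2$. With couplings and the propagator absorbed into the $W_i$,
\begin{equation}
E^2\frac{d\sigma}{dq_0\,dQ^2\,dh}=sW_1+\Big(2E(E-q_0)-\frac s2\Big)W_2\pm\frac{EQ^2-q_0s/2}{M}W_3+\frac{m^2s}{2M^2}W_4-\frac{m^2E}{M}W_5 .
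\label{quad}
\end{equation}
The right side is quadratic in $E$. This familiar fact underlies Rosenbluth separation \cite{rosenbluth} and the parametrization of Ref.~\cite{hack1}.

Our construction rests on the following choice of variables:
\begin{equation}
y=(E_\mu,-\ln2\ell),\qquad z=(-q_0,-\ln s),\qquad \gamma(E)=(E,\ln E),\qquad\text{so that}\quad y=z+\gamma(E).
\end{equation}
The nucleus determines the distribution of $z$, the detector measures $y$, and the neutrino energy only translates one into the other. The squared transverse momentum of the muon is
\begin{equation}
p_T^2(y)=2E_\mu\ell-\ell^2-m^2=s\Big(1-\frac{q_0}{E}\Big)-\frac{s^2}{4E^2}-m^2\equiv g(E,z).
\label{g}
\end{equation}
A transfer $z$ is allowed at energy $E$ when $g(E,z)\ge0$. The function $g$ increases with $E$. The allowed set is compact, and $Q^2$ is bounded away from zero on it.

A \emph{weight} is a bounded measurable function $w(y,h)$ that vanishes where $p_T^2\le0$. For any basis $\pi_0,\pi_1,\pi_2$ of the polynomials of degree at most two, Eq.~(\ref{quad}) gives the weighted cross section
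\begin{equation}
\sigma_E[w]=\sum_{j=0}^2\int_{q_0\ge0} C_j(dz,dh)\,\frac{\pi_j(E)}{E^2}\,w\big(z+\gamma(E),h\big).
\label{master}
\end{equation}
The signed measures $C_j$ do not depend on $E$ and contain all nuclear effects.

\section{Experimental details}
We take known fluxes that vanish outside a range $[E_{\min},U]$ with $E_{\min}>0$. The range in Ref.~\cite{nagu} is $0.125$--$10$ GeV. A flux is called \emph{regular} if the range splits into finitely many intervals, on each of which the flux agrees with a function analytic near the closed interval. Histograms, splines and analytic fits are regular, and so are their products with the usual oscillation probabilities. Values at finitely many energies are ignored.

A nonzero regular function $\Phi_a$ has an \emph{endpoint} $U_a$, above which it vanishes, and an integer \emph{order} $n_a\ge0$:
\begin{equation}
\Phi_a(U_a-\xi)=c_a\xi^{n_a}+O(\xi^{n_a+1}),\qquad c_a\ne0,\quad \xi\to0^+ .
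\end{equation}
For three linearly independent regular fluxes we define
\begin{equation}
V=\sup\{E:\ \Phi_1,\Phi_2,\Phi_3\text{ are linearly independent on }[E,U]\}.
\end{equation}
If they are analytic on the whole range, then $V=U$. The fluxes may come from different off-axis positions or horn currents.

The weighted event rate in a flux $\Phi$ is $R_\Phi[w]=\int dE\,\Phi(E)\sigma_E[w]$, and we write $R_a$ for $R_{\Phi_a}$. Events form a Poisson process. With exposure $T$, the sum $T^{-1}\sum_{\rm events}w(y,h)$ therefore has mean $R_\Phi[w]$ and variance $R_\Phi[w^2]/T$. Until Theorem~3, the muon kinematics are taken to be measured exactly and with full acceptance.

We call a weight \emph{smooth} if it vanishes for $p_T^2<p_0^2$, for some $p_0>0$, and if for every $r>1$ there is a constant $C_r$ such that
\begin{equation}
|\partial_y^\alpha w(y,h)|\le C_r^{|\alpha|+1}(|\alpha|!)^r\qquad\text{for all }\alpha,y,h .
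\label{gevrey}
\end{equation}
This is a mild restriction. The infinite convolution of normalized box functions of widths $a_k=\varepsilon/[k\ln^2(k+1)]$, $k\ge1$, is a nonnegative bump of width $\sum a_k$ whose $n$th derivative is at most $2^n/(a_1\cdots a_{n+1})$ (Theorem 1.3.5 of Ref.~\cite{horm}). It satisfies Eq.~(\ref{gevrey}). Hence any bin of any energy estimator built from $(y,h)$ becomes a smooth weight after an arbitrarily small $p_T$ cut and an arbitrarily slight smearing in $y$.

\subsection{Analysis strategy}
We compare two ways of using the ND data: the existing combination of spectra, and a combination of individually weighted events.

\subsubsection{Linear combination of spectra}
Let $\Phi_F$ be the unoscillated FD flux and $P(E)$ the survival probability. PRISM predicts $R_{\Phi_FP}[w]$ by $\sum_a t_aR_a[w]$ with constants $t_a$. Its error is $R_\psi[w]$, where $\psi=\Phi_FP-\sum_a t_a\Phi_a$. Let $E_{\rm th}$ denote the reaction threshold of the target, the infimum of the energies with $\sigma_E\neq0$.

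\begin{lemma}
If $\psi$ is regular and its endpoint $E_*$ exceeds $E_{\rm th}$, then $R_\psi[w]\ne0$ for some smooth weight.
\end{lemma}
\pf The function $\psi$ has a fixed nonzero sign on some interval $(E_*-\delta,E_*)$. Put $\tau=\sum_j|C_j|$. The set $\{g(E_*,z)>0\}$ has positive $\tau$-measure, because $E_*>E_{\rm th}$. Let $q_*$ be the essential infimum of $q_0$ on this set. The density of $\sum_j\pi_j(E)C_j$ with respect to $\tau$ is a nonzero polynomial in $E$. So almost every point of the set contributes positively at all but two of the energies between its own threshold and $E_*$.

Select events with $E_\mu>E_*-q_*-\delta$. They have $E=E_\mu+q_0>E_*-\delta$, so they all enter $R_\psi$ with one sign. Their rate is nonzero, since it includes the events with $q_0<q_*+\delta/2$ and $E>E_*-\delta/2$. A suitable nonnegative bump within this selection is the required weight. \eop

PRISM is thus exact only if $\Phi_FP$ lies in the span of the ND fluxes above threshold. For fixed nonzero mixing, the functions $1-\sin^22\theta_{23}\sin^2(\Delta m^2L/4E)$ with distinct $|\Delta m^2|$ are linearly independent on every interval. With $n$ fluxes, PRISM can therefore be exact for at most $n$ values of $|\Delta m^2|$.

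\subsubsection{Linear combination of weighted events}
We let the coefficient of an ND event depend on its kinematics, and seek weights $w_a^E$ such that
\begin{equation}
\sigma_E[w]=\sum_{a=1}^3R_a[w_a^E]\qquad\text{for every response.}
\label{goal}
\end{equation}
For three unit monoenergetic beams at distinct energies $E_a\ge E$, Eq.~(\ref{master}) gives the solution $w_a^E(y,h)=(E_a/E)^2L_a(E)\,w(y-\gamma(E_a)+\gamma(E),h)$, with $L_a$ the Lagrange interpolation polynomials. This is Rosenbluth separation.

For broad beams, Eq.~(\ref{goal}) becomes a system of three convolution equations. Division in Fourier space does not solve it. The determinant may vanish, and the resulting weights would in general extend to $p_T^2<0$, where there are no data. The task is to find bounded weights that stay in the physical region.

\section{Result and discussion}
\subsection{Three fluxes give the cross section at a sharp energy}

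\begin{theorem}
Let $\Phi_1,\Phi_2,\Phi_3$ be linearly independent regular fluxes and let $w$ be a smooth weight. For every $E\in[E_{\min},V]$ there are weights $w_a^E$, bounded uniformly in $E$, for which Eq.~(\ref{goal}) holds. They depend on the fluxes, $w$ and $E$, but not on the target. The same is true for $V<E\le U$, provided that $g(V,z)\ge p_0^2$ whenever $q_0\ge0$ and $w(z+\gamma(E),h)\ne0$.
\end{theorem}

\pf The variable $h$ is a parameter throughout. We suppress it, and all bounds are uniform in it.

\textit{Step 1: a convenient basis of fluxes.} Functions with distinct pairs $(U_a,n_a)$ are linearly independent, because the term with the largest endpoint and, among those, the lowest order cannot cancel. So at most three pairs occur in the span of the fluxes. If two fluxes share a pair, we subtract a multiple of one from the other, which lowers its endpoint or raises its order. After finitely many steps the three pairs are distinct, and then $V=\min_aU_a$. Rates are linear in the flux, so it suffices to find weights for this new basis.

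\textit{Step 2: shifts that preserve the physical region.} Let
\[
Z=\{z:\ q_0\ge0,\ g(V,z)\ge p_0^2\},\qquad B=\{b=(\xi,\eta):\ \xi\ge0,\ \eta\ge0,\ e^{-\eta}\ge1-\xi/V\}.
\]
Let $\mathcal F$ be the space of $C^\infty$ functions on the half plane $q_0\ge0$ that vanish outside $Z$. Define $(S_bf)(z)=f(z-b)$.

For $b\in B$, the shift $S_b$ maps $\mathcal F$ into itself. Indeed, let $q_0\ge0$ and suppose $z'=z-b\in Z$. Then $q_0'=q_0+\xi<V$ and $s=s'e^{-\eta}\le s'$. Moreover
\[
s\Big(1-\frac{q_0}V\Big)\ge s'\Big(1-\frac\xi V\Big)\Big(1-\frac{q_0}V\Big)\ge s'\Big(1-\frac{q_0'}V\Big).
\]
By Eq.~(\ref{g}), $g(V,z)\ge g(V,z')$, so $z\in Z$.

We identify a signed measure $\rho$ on $B$ with the operator $\int\rho(db)S_b$ and put $\|\rho\|_\lambda=\int e^{-\lambda\xi}|\rho|(db)$. The set $B$ is closed under addition. These operators commute with each other and with derivatives, and $\|\rho\rho'\|_\lambda\le\|\rho\|_\lambda\|\rho'\|_\lambda$. Only shifts with $\xi\le V$ act on $\mathcal F$, so
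\begin{equation}
\sup|\rho f|\le e^{\lambda V}\|\rho\|_\lambda\sup|f| ,\qquad f\in\mathcal F,\quad\lambda\ge1.
\label{sup}
\end{equation}

\textit{Step 3: the equations.} For $f_a\in\mathcal F$, set $w_a^E(y)=f_a(y-\gamma(U_a))$ when $E_\mu\le U_a$, and zero otherwise. This is a weight, since $g(U_a,z)\ge g(V,z)\ge p_0^2$ on $Z$. Equation~(\ref{master}) gives
\begin{equation}
R_a[w_a^E]=\sum_j\int C_j(dz)\,(A_{aj}f_a)(z),\qquad A_{aj}=\int dE'\,\Phi_a(E')\frac{\pi_j(E')}{E'^2}\,S_{\gamma(U_a)-\gamma(E')}.
\label{A}
\end{equation}
With $\xi=U_a-E'$, the shift here is $(\xi,\eta_a(\xi))$, where $\eta_a(\xi)=-\ln(1-\xi/U_a)$. It lies in $B$ because $U_a\ge V$. Equation~(\ref{goal}) follows if we solve
\begin{equation}
\sum_aA_{aj}f_a=G_j,\qquad G_j(z)=\frac{\pi_j(E)}{E^2}\,w(z+\gamma(E)),\qquad j=0,1,2 .
\label{system}
\end{equation}
Each $G_j$ belongs to $\mathcal F$, by the monotonicity of $g$ if $E\le V$ and by hypothesis otherwise. It obeys bounds of the form (\ref{gevrey}) uniformly in $E$.

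Let $D=\det(A_{aj})$ and let $\hat A_{aj}$ be the cofactors. As the entries commute, Cramer's rule solves Eq.~(\ref{system}) by
\begin{equation}
f_a=\sum_j\hat A_{aj}\,D^{-1}G_j ,
\label{cramer}
\end{equation}
once $D^{-1}G_j$ has been constructed in $\mathcal F$.

\textit{Step 4: the leading part of $D$.} We say that a measure has \emph{degree} $n$ if $\|\rho\|_\lambda\le C\lambda^{-n}$ for $\lambda\ge1$. We write $\mathcal O_n$ for a finite sum of operators $\partial_2^k\rho$ with $\rho$ of degree $n+k$. Here $\partial_1,\partial_2$ are the derivatives in the two components of $z$. Then $\mathcal O_n\mathcal O_{n'}$ is of type $\mathcal O_{n+n'}$. Introduce
\[
I_a=\int_0^\infty d\xi\,S_{(\xi,\xi/U_a)},\qquad I_a^{\nu+1}=\int_0^\infty d\xi\,\frac{\xi^\nu}{\nu!}S_{(\xi,\xi/U_a)},\qquad I_a^{-1}=\partial_1+\frac{\partial_2}{U_a}\quad\text{on }\mathcal F .
\]
The operator $I_a$ has degree one. The curved shift differs from the straight one by
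\[
S_{(\xi,\eta_a(\xi))}-S_{(\xi,\xi/U_a)}=-\partial_2\int_{\xi/U_a}^{\eta_a(\xi)}d\eta\,S_{(\xi,\eta)} .
\]
All these shifts lie in $B$, and $0\le\eta_a(\xi)-\xi/U_a\le C\xi^2$ for $\xi\le U_a-E_{\min}$.

Let $\varphi(\xi)=c\xi^\nu+O(\xi^{\nu+1})$ be bounded and vanish for $\xi>U_a-E_{\min}$. Straightening the shift produces $\partial_2$ times a measure of degree $\nu+3$. Replacing $\varphi$ by $c\xi^\nu$ produces a measure of degree $\nu+2$. Hence
\begin{equation}
\int d\xi\,\varphi(\xi)S_{(\xi,\eta_a(\xi))}=c\,\nu!\,I_a^{\nu+1}+\mathcal O_{\nu+2},
\label{entry}
\end{equation}
with at most one derivative in the remainder.

Number the fluxes so that equal endpoints come first, and choose $\pi_0=1$, $\pi_1=U_1-E$ and $\pi_2=(U_1-E)(U_2-E)$. Equation~(\ref{entry}) applies to $A_{aj}$ with $\nu=n_a+o_{aj}$, where $o_{aj}$ is the order of the zero of $\pi_j$ at $U_a$. The terms of lowest degree in $D$ come from the permutations with the smallest sum of the $o_{aj}$. Apart from the common factor $\prod_ac_an_a!/U_a^2$, their total coefficient is as follows.
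\begin{itemize}
\item If $U_1=U_2=U_3$, then $o_{aj}=j$ and all $I_a$ coincide. The coefficient is $\det[(n_a+j)!/n_a!]=\prod_{a<b}(n_b-n_a)$.
\item If $U_1=U_2\ne U_3$, the rows of $o$ are $(0,1,2)$, $(0,1,2)$, $(0,0,0)$. The third row must take $j=2$, and the coefficient is $(n_2-n_1)(U_1-U_3)^2$.
\item If the endpoints are distinct, the rows are $(0,1,1)$, $(0,0,1)$, $(0,0,0)$. Only the diagonal contributes, with coefficient $\prod_{a<b}(U_a-U_b)$.
\end{itemize}
By Step 1 the coefficient is nonzero in each case. Therefore $D=D_0+D_1$, where $D_0$ is a nonzero multiple of a product of some number $d$ of the $I_a$. The remainder $D_1$ is of type $\mathcal O_{d+1}$ and contains at most three derivatives. The inverse $D_0^{-1}$ is a differential operator of order $d$ with constant coefficients.

\textit{Step 5: inversion.} For $G=G_j$ we define
\begin{equation}
D^{-1}G=\sum_{n=0}^\infty(-D_1)^nD_0^{-(n+1)}G .
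\label{series}
\end{equation}
Every term lies in $\mathcal F$. Below, $C$ denotes constants independent of $n$ and $E$. For $n\ge1$, the $n$th term is a sum of at most $C^n$ expressions $\rho\,\partial^\alpha G$ with
\[
|\alpha|=d(n+1)+k,\qquad 0\le k\le3n,\qquad \|\rho\|_\lambda\le C^n\lambda^{-(d+1)n-k}.
\]
Since $|\alpha|\le Cn$, we have $|\alpha|!\le C^nn^{dn+k}$. We apply Eq.~(\ref{sup}) with $\lambda=n$ and Eq.~(\ref{gevrey}) with $r=1+1/(2d+6)$. The $n$th term is then bounded by
\begin{equation}
C^n\,n^{r(dn+k)-(d+1)n-k}=C^n\,n^{(r-1)(dn+k)-n}\le C^n\,n^{-n/2}.
\end{equation}
Any fixed number of further derivatives changes only $C$. The series thus converges with all its derivatives, uniformly in $z$, $h$ and $E$, to an element of $\mathcal F$. When $D_0+D_1$ is applied, it telescopes to $G$. Equations~(\ref{cramer}) and (\ref{series}) give the required weights. \eop

Trading derivatives against repeated integrations, as in Step 5, is the classical method for weakly hyperbolic equations in Gevrey classes (see Chapter XII of Ref.~\cite{horm}).

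Theorem~1 measures the migration matrix of any energy estimator $\hat E(y,h)$ in true energy, although no event has a known energy. It also supplies the training loss of an MLA. If $\chi$ is an event selection and $\chi$, $\chi\hat E$, $\chi\hat E^2$ are smooth weights, the squared error at energy $E$ is
\begin{equation}
\sigma_E[\chi(\hat E-E)^2]=\sigma_E[\chi\hat E^2]-2E\,\sigma_E[\chi\hat E]+E^2\sigma_E[\chi].
\end{equation}
Each term has an unbiased estimate from unlabeled ND events. A regression of the type used in Ref.~\cite{nagu}, restricted to the observables $(y,h)$, therefore needs no generator to define its loss.

\subsection{The Ar/H ratio}
For a trial probability $P'$ we predict the FD rate from ND data alone by
\begin{equation}
F_{P'}[w]=\sum_aR_a\Big[\int dE\,\Phi_F(E)P'(E)\,w_a^E\Big].
\label{pred}
\end{equation}
The reconstructed probability is the $P'$ for which this prediction equals the FD rate. We consider probabilities for which $\Phi_FP$ and $\Phi_FP'$ are regular.

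\begin{corollary}
Suppose that $\Phi_F$ vanishes above $V$, as it does when $V=U$.

(i) For any response, $F_{P'}[w]$ equals the FD rate for all smooth weights if and only if $P'=P$ at the energies above threshold where $\Phi_F\ne0$. Consequently
\begin{equation}
P^{\rm rec}_{\rm Ar}(E)\big/P^{\rm rec}_{\rm H}(E)=1
\end{equation}
wherever $\Phi_FP\ne0$ above both thresholds.

(ii) Let $P(E;\vartheta)$ depend on finitely many parameters, with bounded first and second derivatives in $\vartheta$. Suppose the functions $\Phi_F\,\partial P/\partial\vartheta_i$ at the true parameters are regular and linearly independent above both thresholds. Then finitely many weights can be chosen so that, with all exposures proportional to $T$, the empirical equations have a solution giving a ratio $1+O(T^{-1/2})$ in probability wherever $P\neq0$.
\end{corollary}
\pf By Theorem~1, $F_{P'}[w]=R_{\Phi_FP'}[w]$. The mismatch with the FD rate is $R_\psi[w]$ with $\psi=\Phi_F(P'-P)$, and Lemma~1 gives (i).

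For (ii), Lemma~1 shows that the functionals $w\mapsto R_{\Phi_F\partial P/\partial\vartheta_i}[w]$ are linearly independent. For each target we can thus choose one smooth weight per parameter so that the Jacobian of the equations is invertible. The estimate of $\sigma_E[w]$ is unbiased and has variance at most $C/T$, uniformly in $E$. Its error integrated in absolute value over $E$ is therefore $O(T^{-1/2})$ in probability. The same holds for the error of the FD sums, and hence for the equations and their $\vartheta$-derivatives, uniformly in $\vartheta$. The inverse function theorem gives a solution within $O(T^{-1/2})$ of the true parameters, with probability tending to one. \eop

If $P$ is linear in its parameters, this procedure is a linear regression of FD sums on ND sums. As in Ref.~\cite{nagu}, the Hydrogen FD is only a benchmark. The Argon result is correct by itself and uses no Hydrogen data.

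\subsection{Two fluxes are not enough}
By the \emph{continuum} we mean the transfers for which the hadronic invariant mass exceeds the breakup threshold.

\begin{theorem}
Let two ND fluxes $\Phi_1,\Phi_2$ and the oscillated flux $\Phi_FP$ be regular and linearly independent, and define $V$ for this triple. Assume that neutrinos of some energy below $V$ can reach the continuum and that $2U^2\le MV$. Then there are two responses, supported in the continuum, with identical distributions of $(y,h)$ in both ND fluxes and different distributions at the FD.
\end{theorem}
For Argon, with $M\simeq37.2$ GeV and $U=10$ GeV, both assumptions hold when $V\ge5.4$ GeV.

\medskip
\pf Apply Step 1 to $\Phi_1,\Phi_2$. Then subtract a combination of them from $\Phi_FP$ to obtain $\Phi_3$ with a third distinct pair $(U_3,n_3)$. For small $p_0$, choose a nonzero bump $\chi\in\mathcal F$ that obeys Eq.~(\ref{gevrey}) and is supported in the continuum. Fix any probability distribution $\omega(dh)$ and set
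\[
\delta C_j=(\hat A_{3j}^{\,t}\chi)(z)\,dz\,\omega(dh),
\]
where the transpose $t$ reverses all shifts. The identity $\sum_j\hat A_{3j}A_{aj}=\delta_{a3}D$ and Eq.~(\ref{A}) give, for every weight $w$,
\begin{equation}
\delta R_a[w]=\delta_{a3}\int dz\,\chi\,Df,\qquad f(z)=\int\omega(dh)\,w(z+\gamma(U_a),h).
\end{equation}
Both ND distributions are unchanged, and the FD rate changes by $\delta R_3[w]$. For the weight built from $f=D^{-1}\chi$, this change is $\int\chi^2dz>0$.

It remains to realize $\delta C_j$ as a difference of responses. We discard its part with $g(U,z)<0$, which affects no rate. On the rest, $s\le4U^2$. Each remaining point is reached from the support of $\chi$ by two shifts. Each shift raises $q_0$ by $\xi$ and raises $s$ by $s_{\rm new}\xi/U_a\le4U^2\xi/V\le2M\xi$. The squared hadronic mass $M^2+2Mq_0-s+m^2$ therefore does not decrease, and $\delta C_j$ is supported in a compact part of the continuum.

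On this set $Q^2$ is bounded away from zero, and the coefficients of $W_1,W_3,W_2$ in Eq.~(\ref{quad}) have degrees $0,1,2$ in $E$. So $\delta C_j$ comes from a tensor $\delta W$ with bounded density. Let $W$ be any response in the continuum that dominates a positive multiple of the unit matrix times $dz\,\omega(dh)$ on this set. Such responses exist, since the unit matrix in the rest frame is $-g^{\mu\nu}+2p^\mu p^\nu/M^2$. For small $\varepsilon$, both $W$ and $W+\varepsilon\,\delta W$ are positive, and they are the required pair. \eop

An algorithm given muon data from these fluxes receives the same input for both responses, so it must mispredict one of them. The closure tests of Refs.~\cite{hack1,hack2} are compatible with this. The ambiguity may be small for their toy model, or may be reduced by the form of the network or by the electron samples of Ref.~\cite{hack2}. Theorem~2 does not quantify the ambiguity, but it shows that symmetry, positivity and kinematic overlap cannot eliminate it.

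\subsection{Finite exposure and resolution}
The weights of Theorem~1 are bounded, but they can be very large, especially when the fluxes are small or nearly dependent close to their endpoints. At finite exposure it is better to accept a controlled bias in return for a smaller variance. The method of strict bounds \cite{stark,kuusela,stanley} does this, and we apply it to the set of all responses.

Bin the ND data from any number of fluxes. Let $\bar N_i(W)$ be the expected counts for a response $W$, now including any known muon resolution and acceptance. Let $F(W)$ be the FD rate to be predicted. Both are linear in $W$. We assume $|F|\le C\sum_i\bar N_i$, which holds if the FD flux and acceptance are bounded by multiples of those of one ND sample. The fluxes need not be regular or of bounded range. Take a reference response $W_0$ with counts $\bar N_i^0>0$, and write
\[
\|v\|^2=\sum_i v_i^2/\bar N_i^0,\qquad \|u\|_*^2=\sum_i u_i^2\bar N_i^0 .
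\]

We call regression coefficients $u$ \emph{valid} if $u\cdot\bar N(W)\ge F(W)$ for every response. Every response is a superposition of positive tensors concentrated at single points $(q_0,Q^2,h)$, so it is enough to impose the inequality on those. They form a complete training set, whereas imposing it on two generators covers only their mixtures. For valid $u$, the observed sum $\sum_iu_iN_i$ has mean at least $F$ for the true nucleus. Under $W_0$ its standard deviation is $\|u\|_*$.

\begin{theorem}
For every $\kappa>0$,
\begin{equation}
\min_{u\ {\rm valid}}\big(u\cdot\bar N^0+\kappa\|u\|_*\big)=\sup\big\{F(W):\ \|\bar N(W)-\bar N^0\|\le\kappa\big\}.
\label{dual}
\end{equation}
Moreover, consider any upper limit computed from these counts, linear or not, that has coverage $1-\beta$ for all responses. Under $W_0$ it exceeds any given number below the value (\ref{dual}) with probability at least $(1-\beta)^2e^{-\kappa^2}$.
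\end{theorem}
\pf For valid $u$ and any $W$ allowed on the right side, $F(W)\le u\cdot\bar N(W)\le u\cdot\bar N^0+\kappa\|u\|_*$.

Conversely, let $\phi(v)=\sup\{F(W):\|\bar N(W)-\bar N^0-v\|\le\kappa\}$. This function is concave and is finite for $\|v\|\le\kappa$. It therefore has a supergradient $u$ at zero, with $\phi(v)\le\phi(0)+u\cdot v$. For any $W$ and any $e$ with $\|e\|\le\kappa$, take $v=\bar N(W)-\bar N^0-e$. Then
\[
F(W)\le\phi(0)+u\cdot\big(\bar N(W)-\bar N^0-e\big).
\]
Scaling $W$ to infinity shows that $u$ is valid. Setting $W=0$ and maximizing $u\cdot e$ gives $u\cdot\bar N^0+\kappa\|u\|_*\le\phi(0)$. This proves Eq.~(\ref{dual}).

For the last claim, choose an allowed $W$ with $F(W)$ above the given number. The Poisson likelihood ratio of $W$ to $W_0$ has second moment $\exp\|\bar N(W)-\bar N^0\|^2\le e^{\kappa^2}$ under $W_0$. The event that the limit is at least $F(W)$ has probability at least $1-\beta$ under $W$. The Cauchy--Schwarz inequality gives the stated bound under $W_0$. \eop

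Lower limits follow on replacing $F$ by $-F$. The reference $W_0$ affects the tightness of the limits but not their validity. Flux uncertainties can be covered by requiring validity for every allowed flux. A PRISM combination, supplemented by a linear bound on its flux mismatch that holds for all responses, is one valid choice of $u$ and so cannot do better than Eq.~(\ref{dual}).

Theorems~1 and 2 decide whether the two limits meet. Take the setting of Corollary~1, a smooth FD weight, and finitely many hadronic classes $h$. The maxima and minima in each bin of the weights in Eq.~(\ref{pred}) are valid upper and lower coefficients. These weights are bounded, and are continuous except on the lines $E_\mu=U_a$, which carry no events. The gap between the limits is thus at most $O(T^{-1/2})$ plus a term that vanishes as the bins are refined. With two fluxes, and with $W_0$ and the FD weight taken from the proof of Theorem~2, the gap stays above a positive constant for every exposure and binning.

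\section{Conclusion}
In suitable variables, the neutrino energy enters a charged-current event only through a translation and a quadratic polynomial. We have used this to show that three broad ND fluxes determine the cross section at sharp true energy, including its dependence on calorimetric observables. The approximate agreement between Argon and Hydrogen found by pooling two generators \cite{nagu} becomes an identity valid for every nuclear response. No finite PRISM combination has this property for all oscillation parameters, and no algorithm can predict the FD spectrum for all responses from two fluxes.

These results have limits. The identity assumes known fluxes of bounded range, exact muon kinematics, background-free samples and a common isotropic hadronic response. It neglects radiative and Coulomb corrections. It relates samples of the same flavor and charge, so an exact treatment of $\nu_e$ appearance would need three $\nu_e$ fluxes at the ND. We have not evaluated the size of the weights or the limits of Eq.~(\ref{dual}) for the DUNE beam, and we do not claim that their statistical precision matches that of a generator-based analysis. Solving Eq.~(\ref{dual}) with the DUNE off-axis fluxes would show how much precision the experiment can reach without a nuclear model.

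\end{document}
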